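# $k$-Planar graphs have product structure with treewidth 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every $k$-planar graph is contained in $H\boxtimes P\boxtimes K_c$, where $H$ has treewidth at most $3$, $P$ is a path, and $c=O(k^2)$. The bound $3$ is optimal. The best previous bound independent of $k$ was $15\,288\,899$. This confirms a suggestion of Dujmović, Morin and Wood, and solves two open problems of Distel, Hickingbotham, Seweryn and Wood. We also show that the maximum row treewidth of $k$-planar graphs is $\Theta(k)$, improving the upper bound $O(k^5)$. Both results extend to all surfaces, and the bound $3$ also holds for powers of bounded-degree graphs on any surface.

## 1. Introduction

A graph is *$(g,k)$-planar* if it can be drawn in a surface of Euler genus at most $g$ with at most $k$ crossings on each edge and no three edges crossing at one point. It is *$k$-planar* if it is $(0,k)$-planar. A graph is *contained* in another if it is isomorphic to a subgraph of it. Throughout, $\boxtimes$ is the strong product and $P$ is a path.

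Dujmović, Joret, Micek, Morin, Ueckerdt and Wood [10] proved that every planar graph is contained in $H\boxtimes P\boxtimes K_3$ with $\operatorname{tw}(H)\le 3$. They also showed that treewidth $2$ does not suffice, even if $K_3$ is replaced by any fixed complete graph. The best known containments in $H\boxtimes P\boxtimes K_c$ for graphs with crossings were as follows.

| Class | $\operatorname{tw}(H)$ | $c$ | Reference |
|---|---|---|---|
| $1$-planar | $3$ | $7$ | Dujmović, Morin, Wood [12]; see also [1] |
| $(g,k)$-planar | $\binom{k+4}{3}-1$ | $\max\{2g,3\}(6k^2+16k+10)$ | [12] |
| $k$-planar | $15\,288\,899$ | some $f(k)$ | Distel, Hickingbotham, Seweryn, Wood [5] |
| $(g,k)$-planar | $963\,922\,179$ | some $f(g,k)$ | [5] |

Dujmović, Morin and Wood [12] asked whether $\operatorname{tw}(H)$ can be bounded by a universal constant $C$ for $k$-planar graphs, and wrote "Perhaps $C=3$." Distel et al. proved that a constant exists. They asked for its minimum value [5, Open Problem 29], and whether some constant can be attained with $c$ polynomial in $k$ [5, Open Problem 30]. We solve both problems. All implicit constants in this paper are absolute.

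**Theorem 1.** Every $(g,k)$-planar graph is contained in $H\boxtimes P\boxtimes K_c$ with $\operatorname{tw}(H)\le 3$ and $c=O\big((k+1)(k+g+1)\big)$.

The *row treewidth* of a graph is the minimum treewidth of a graph $H$ such that it is contained in $H\boxtimes P$. The second row of the table gives the bound $O((g+1)(k+1)^5)$ for $(g,k)$-planar graphs. We determine the correct order.

**Theorem 2.** The maximum row treewidth of a $(g,k)$-planar graph is $\Theta\big((g+1)(k+1)\big)$.

Since $\operatorname{tw}(H\boxtimes K_c)<4c$ when $\operatorname{tw}(H)\le3$, Theorem 2 shows that $c$ in Theorem 1 has optimal order whenever $g\ge k$.

Our proof applies to the shortcut systems of [12]. For integers $\ell,d\ge1$, an *$(\ell,d)$-shortcut system* in a graph $G$ is a set $\mathcal S$ of paths, called *shortcuts*, such that each has length between $1$ and $\ell$, and each vertex is internal to at most $d$ of them. The graph $G^{\mathcal S}$ is obtained from $G$ by joining the two ends of every shortcut.

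**Theorem 3.** If $G$ has Euler genus at most $g$ and $\mathcal S$ is an $(\ell,d)$-shortcut system in $G$, then $G^{\mathcal S}$ is contained in $H\boxtimes P\boxtimes K_c$ with $\operatorname{tw}(H)\le3$ and $c=O\big(d\ell^2(d\ell+g)\big)$.

Section 7 gives consequences for graph powers and shallow minors. It also shows that the queue number, track number and nonrepetitive chromatic number of $k$-planar graphs are $O(k^2)$.

### Method and credit

The strategy comes from the work of Dujmović, Hickingbotham, Morin and Wood [9] on bounded-degree graphs excluding a minor. They first construct a quotient $J$ that has bounded treewidth and no subdivision of $K_{3,n}$, for some bounded $n$. They then coarsen $J$ to treewidth $3$ using a theorem of Campbell et al. [4].

The class of $k$-planar graphs has unbounded degree and, for $k\ge1$, contains a subdivision of every graph. So $J$ needs a different construction. We modify the tripod argument of [10] so that the tripods are pairwise far apart (Section 3), and we contract each tripod together with the shortcuts passing through it (Section 5). To obtain the quadratic bound, we prove a version of the coarsening step that counts bags instead of vertices (Section 4). Covering parts by few bags follows [16] and [8].

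## 2. Preliminaries

Graphs are finite and simple unless stated otherwise. A vertex set is *connected* if it is non-empty and induces a connected subgraph. Two sets *touch* if they intersect or are joined by an edge. We write $N^r[X]$ for the set of vertices within distance $r$ of $X$, and put $N[X]=N^1[X]$ and $N(X)=N[X]\setminus X$. In a rooted forest, the *root path* of $v$ is the path from $v$ to the root of its component. A *vertical path* is a subpath of a root path.

For a partition $\mathcal P$ of $V(G)$, the *quotient* $G/\mathcal P$ has the parts as vertices, and two parts are adjacent if an edge of $G$ joins them. A *layering* is a map $V(G)\to\mathbb Z$ that changes by at most $1$ along each edge. Its fibres are the *layers*. If every part of $\mathcal P$ has at most $c$ vertices in each layer, then $G$ is contained in $(G/\mathcal P)\boxtimes P\boxtimes K_c$; see [10].

We use the following standard facts.

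**(F1)** A graph built by adding vertices one at a time, each joined to a clique of size at most $3$, has treewidth at most $3$.

**(F2)** Let $(B_x)$ be a tree-decomposition of $G$. Suppose each vertex $a$ of a graph $J$ is assigned a connected set $X_a\subseteq V(G)$, and adjacent vertices are assigned touching sets. Then the sets $\{a: X_a\cap B_x\ne\emptyset\}$ form a tree-decomposition of $J$.

**(F3)** Fix a tree-decomposition, a family of connected sets, and an integer $m\ge0$. Either there are $m+1$ members such that no bag meets two of them, or there are at most $m$ bags whose union meets every member. This is packing–covering duality for subtrees of a tree; see [18].

**(F4)** Every non-empty set $I$ of nodes of a tree is contained in a set $I'$ of at most $2|I|-1$ nodes such that each component of the tree minus $I'$ has at most two neighbours in $I'$. (Root the tree and close $I$ under lowest common ancestors.)

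**(F5)** (Sperner's lemma.) Colour the vertices of a plane triangulation with $1,2,3$. Suppose some cycle consists of three consecutive non-empty paths coloured $1$, $2$ and $3$ respectively. Then each side of the cycle contains a face with all three colours.

**(F6)** If $M$ is a connected plane graph with dual $M^*$, then $\operatorname{tw}(M^*)\le\operatorname{tw}(M)+1$. This is due to Lapoire; see [3, 17] for published proofs. Loops and parallel edges are ignored when computing treewidth.

## 3. Tripods that are far apart

In this section $G$ is a plane triangulation and $T$ is any spanning tree of $G$, rooted at a vertex $z$. A *tripod* is a connected vertex set of $G$ that is the union of at most three vertical paths of $T$.

**Lemma 4.** For every integer $r\ge1$, there is a partition $\mathcal P$ of $V(G)$ into connected sets such that $\operatorname{tw}(G/\mathcal P)\le3$ and each part $D$ has one of two types:

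1. $G[D]$ has radius at most $r$; or
2. $D=N^r[C]$ for a tripod $C$, called the *core* of $D$.

Moreover, one part is of the second type with core $\{z\}$.

Here $N^r[C]$ is the full ball in $G$.

*Proof.* We create parts one at a time, starting with $N^r[\{z\}]$. Let $U$ be the union of the parts created so far. We maintain the following invariant.

> Each component of $G-U$ is adjacent to at most three parts, and these parts are pairwise adjacent.

Let $R$ be the vertex set of a component of $G-U$. Let $D_1,\dots,D_m$ be the parts adjacent to $R$, so $1\le m\le3$.

*Legs.* Call $v\in R$ *deep* if $\operatorname{dist}(v,U)>r$, and *shallow* otherwise. If $v$ is deep, let $p(v)$ be its parent in $T$. If $v$ is shallow, let $p(v)$ be a neighbour closer to $U$.

Since $z\in U$, the sequence $v,p(v),p(p(v)),\dots$ reaches $U$. The vertices visited before it does so form a path in $R$, which we call the *leg* of $v$. A leg consists of a possibly empty vertical path of deep vertices, followed by at most $r$ shallow vertices. Give $v$ colour $i$ if its sequence enters $U$ in $D_i$. Give the vertices of $D_i$ colour $i$ as well.

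*Claim.* There is a clique $\{x_1,\dots,x_m\}$ that meets $R$ and in which $x_i\in R\cup D_i$ has colour $i$.

If $m=1$, take any vertex of $R$. If $m=2$, take a bichromatic edge on a $D_1$–$D_2$ path whose interior is non-empty and lies in $R$.

Suppose $m=3$. Each component of $G-(R\cup D_1\cup D_2\cup D_3)$ is adjacent to some $D_i$. Give the whole component one such colour $i$. The set $D_i'$ of vertices of colour $i$ outside $R$ is then connected.

Since $D_1,D_2,D_3$ are connected and pairwise adjacent, there is a cycle consisting of one path in each. By (F5) there are two trichromatic faces. Suppose neither has a vertex in $R$. Add a vertex inside each of them, adjacent to its three corners. The two new vertices and $R$ are each adjacent to all of $D_1',D_2',D_3'$. This gives a $K_{3,3}$ minor in a planar graph, a contradiction. So some trichromatic face has a vertex in $R$. Its vertices lie in $N[R]\subseteq R\cup D_1\cup D_2\cup D_3$, which proves the claim.

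*The new part.* Let $Y$ be the union of the legs of those $x_i$ that lie in $R$. Then $Y$ is connected. It is adjacent to every $D_i$: through the end of the leg of $x_i$ if $x_i\in R$, and through an edge of the clique otherwise. Let $C$ be the set of deep vertices of $Y$.

If $C=\emptyset$, put $D=Y$. Each leg has at most $r$ vertices, so $G[D]$ has radius at most $r$.

If $C\ne\emptyset$, put $D=N^r[C]$. The set $C$ is a union of at most three vertical paths whose starting vertices form a clique, so it is a tripod. The set $D$ is connected, and it avoids $U$ because all vertices of $C$ are deep. Hence $D\subseteq R$. The first shallow vertex of each leg has a neighbour in $C$, namely its predecessor on the leg or, if it has none, a deep vertex of the clique. Hence $Y\subseteq D$.

In both cases $D$ is connected and $Y\subseteq D\subseteq R$. Make $D$ a new part. The parts $D,D_1,\dots,D_m$ are pairwise adjacent. A component of $G[R\setminus D]$ is adjacent to no other part, and it cannot be adjacent to four of these because $G$ has no $K_5$ minor. So the invariant is preserved.

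When a part is created, its earlier neighbours form a clique of size at most $3$. Thus $\operatorname{tw}(G/\mathcal P)\le 3$ by (F1). ∎

The next lemma extends the classical tree-decomposition of a planar graph by root paths of a spanning tree (see [11]) to spanning forests.

**Lemma 5.** Let $\Phi$ be a rooted spanning forest of $G$, and let $\mathcal P$ be the partition of $V(G)$ into its components. If $\operatorname{tw}(G/\mathcal P)\le3$, then $G$ has a tree-decomposition in which each bag is the union of at most $15$ root paths of $\Phi$.

*Proof.* Let $M$ be the plane multigraph obtained by contracting the edges of $\Phi$, keeping loops and parallel edges. Its dual $M^*$ is obtained from $G^*$ by deleting the edges dual to those of $\Phi$. In particular, the vertices of $M^*$ are the faces of $G$.

Subdividing each edge of $M$ twice gives a simple connected plane graph of treewidth at most $3$. Its dual is $M^*$ with every edge tripled. So by (F6), $M^*$ has a tree-decomposition $(\mathcal F_x)$ in which each bag consists of at most five faces of $G$.

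For $u\in V(G)$, let $\Phi_u$ be the subtree formed by $u$ and its descendants. Let $X_u$ be the set of faces incident with a vertex of $\Phi_u$. We claim that $X_u$ is connected in $M^*$. The boundary of a thin neighbourhood of $\Phi_u$ is a closed curve that visits exactly the faces in $X_u$. The only edge of $\Phi$ it can cross is the edge from $u$ to its parent, and it crosses that edge only once. Removing this crossing, if there is one, leaves a walk in $M^*$ with vertex set $X_u$. This proves the claim.

If $uv\in E(G)$, then $X_u$ and $X_v$ share a face. By (F2), the sets $B_x=\{u:X_u\cap\mathcal F_x\ne\emptyset\}$ form a tree-decomposition of $G$. The bag $B_x$ is precisely the union of the root paths of the at most $15$ vertices on the faces in $\mathcal F_x$. ∎

An *$\ell$-thickening* of $G$ assigns to each vertex $v$ a set $\Gamma(v)\ni v$ such that every vertex of $\Gamma(v)$ is within distance $\ell$ of $v$ in $G[\Gamma(v)]$. We write $\Gamma(C)=\bigcup_{v\in C}\Gamma(v)$.

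**Proposition 6.** Let $\ell\ge1$ and let $\Gamma$ be an $\ell$-thickening of $G$. There are a family of tripods, called *cores*, and a tree-decomposition $(B_x)$ of $G$ such that:

- **(a)** $\{z\}$ is a core;
- **(b)** the balls $N^{2\ell}[C]$ around the cores are pairwise disjoint;
- **(c)** each bag meets at most $15$ of these balls, and has at most $45\ell$ vertices outside the cores;
- **(d)** if $C$ is a core and a bag contains $v\in\Gamma(C)$, then that bag contains a path of $G[\Gamma(C)]$ from $v$ to $C$.

*Proof.* Apply Lemma 4 with $r=2\ell$. This gives cores satisfying (a) and (b). We choose a rooted spanning tree in each part $D$.

If $D$ is of the first type, take a breadth-first search tree from a centre of $G[D]$. Its root paths have at most $2\ell+1\le3\ell$ vertices.

If $D=N^{2\ell}[C]$, start with any rooted spanning tree of $G[C]$. Extend it to $\Gamma(C)$ by breadth-first search from $C$ in $G[\Gamma(C)]$. Then extend it to $D$ by breadth-first search from $\Gamma(C)$ in $G[D]$. Each root path has at most $\ell+2\ell$ vertices outside $C$, and the root path of a vertex of $\Gamma(C)$ stays in $\Gamma(C)$.

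Apply Lemma 5 to the union of these trees. Each root path lies in one part, which gives (c). Each bag contains the root path of each of its vertices, which gives (d). ∎

## 4. Coarsening to treewidth 3

Say that a tree-decomposition of a graph $J$ *separates triples* if, for every $S\subseteq V(J)$, there are at most $3|S|$ bags whose union $Q$ has the following two properties:

- $S\subseteq Q$;
- every component of $J-Q$ has at most two neighbours in $S$.

If the bags have size at most $w$, this implies that $J$ contains no subdivision of $K_{3,9w+1}$. So it is a quantitative form of the condition used in [9]. The next lemma is the corresponding form of the coarsening theorem of [4].

**Lemma 7.** Suppose $J$ has a tree-decomposition that separates triples and has bags of size at most $w$. Then $J$ has a partition whose quotient has treewidth at most $3$, and in which each part is contained in the union of at most $12w+13$ bags.

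*Proof.* We create parts one at a time, together with a graph $H$ on the parts that contains their quotient. Let $U$ be the union of the parts created so far, initially empty. We maintain the following invariant.

> For each component $R$ of $J-U$, we have $|N(R)|\le 2w+2$, and the parts meeting $N(R)$ form a clique of size at most $3$ in $H$.

Take a component $R$ of $J-U$, identified with its vertex set, and put $S=N(R)$. Choose at most $6w+6$ nodes of the decomposition tree whose bags have a union $Q$ as in the definition above. Add one node whose bag meets $R$. By (F4), extend these nodes to a set $I'$ of at most $12w+13$ nodes.

Let $D$ be the set of vertices of $R$ that lie in a bag indexed by $I'$. Then $D\ne\emptyset$. Make $D$ a new part, and join it in $H$ to the parts meeting $S$. These include all earlier parts adjacent to $D$ in $J$.

Let $R'$ be a component of $J[R\setminus D]$. Then $N(R')\subseteq S\cup D$, and $R'$ avoids every bag indexed by $I'$. In particular $R'$ lies in a component of $J-Q$, so it has at most two neighbours in $S$.

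The nodes whose bags meet $R'$ lie in a single component $\tau$ of the decomposition tree minus $I'$. A vertex of $N(R')\cap D$ lies both in a bag of $\tau$ and in a bag indexed by $I'$. Hence it lies in the bag of one of the at most two neighbours of $\tau$ in $I'$.

It follows that $|N(R')|\le2w+2$. The parts meeting $N(R')$ are among $D$ and at most two of the parts meeting $S$, so they form a clique of size at most $3$ in $H$. The other components of $J-U$ are unaffected, so the invariant is preserved. At the end, $\operatorname{tw}(H)\le3$ by (F1). ∎

## 5. Shortcuts in the plane

Fix the following data:

- a plane triangulation $G$ with a spanning tree $T$ rooted at $z$;
- an $(\ell,d)$-shortcut system $\mathcal S$ in $G$;
- an $\ell$-thickening $\Gamma$ such that $\Gamma(v)$ contains every shortcut that has $v$ as an internal vertex.

We may assume that every edge of $G$ is a shortcut, since paths of length $1$ have no internal vertices. Take the cores and the tree-decomposition $(B_x)$ from Proposition 6. Put
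$$w=15+45\ell(2d+1),\qquad b=12w+13 .$$

The sets $\Gamma(C)$, for cores $C$, are connected, and they are pairwise disjoint by (b). Call them *large atoms*. Each remaining vertex forms a *singleton atom*. Let $J$ be the quotient of $G^{\mathcal S}$ by the partition into atoms.

For an atom $a$, let $X_a$ consist of $a$ together with the internal vertices of all shortcuts that have an end in $a$. These sets have the following properties, where neighbourhoods are taken in $G$.

- **(X1)** Each $X_a$ is connected. If $aa'\in E(J)$, then $N[X_a]$ meets $a'$.
- **(X2)** Each vertex lies in at most $2d+1$ of the sets $X_a$.
- **(X3)** A vertex of a core $C$ lies in $X_a$ if and only if $a=\Gamma(C)$.
- **(X4)** If $a=\Gamma(C)$, then $X_a\subseteq N^{2\ell}[C]$.

For (X1), note that the penultimate vertex of a shortcut from $a$ to $a'$ lies in $X_a$. Property (X2) holds because a vertex lies in one atom and is internal to at most $d$ shortcuts. For (X3), a shortcut with an internal vertex in $C$ has both ends in $\Gamma(C)$. Property (X4) follows from $\Gamma(C)\subseteq N^\ell[C]$.

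By (X1) and (F2), the sets
$$B'_x=\{a\in V(J): X_a\cap B_x\neq\emptyset\}$$
form a tree-decomposition of $J$. By (c) and (X4), each $B'_x$ contains at most $15$ large atoms. By (c), (X2) and (X3), it contains at most $45\ell(2d+1)$ singleton atoms. Thus $|B'_x|\le w$.

**Lemma 8.** The tree-decomposition $(B'_x)$ of $J$ separates triples.

*Proof.* Let $S$ be a set of atoms. Define the *kernel* $\kappa(a)$ of an atom $a$ to be $C$ if $a=\Gamma(C)$ is large, and $a$ itself otherwise. Put $K=\bigcup_{a\in S}\kappa(a)$. A *claw* is a set $W\subseteq V(G)\setminus K$, connected in $G$, such that $N_G[W]$ meets at least three atoms of $S$.

*Step 1: at most $2|S|$ bags $B_x$ suffice to meet every claw.*

Let $W_1,\dots,W_m$ be claws, with $m\ge1$, such that no bag $B_x$ meets two of them. In particular they are pairwise disjoint. By (F3), it suffices to show that $m\le2|S|$.

For $a\in S$, let $K_a$ be the vertex set of the component of $G[a\setminus(W_1\cup\dots\cup W_m)]$ that contains $\kappa(a)$. We show that if $N_G[W_j]$ meets $a$, then $W_j$ is adjacent to $K_a$.

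Take $v\in a\cap N_G[W_j]$. Some bag $B_x$ contains $v$ and meets $W_j$. This bag contains a path $L$ of $G[a]$ from $v$ to $\kappa(a)$, by (d) if $a$ is large and trivially otherwise. Since $B_x$ meets no $W_i$ with $i\ne j$, neither does $L$. There are two cases.

- If $L$ avoids $W_j$, then $v\in K_a$ and $v$ has a neighbour in $W_j$.
- Otherwise, consider the last vertex of $L$ in $W_j$. It has a successor on $L$, because $L$ ends in $K$. This successor lies in $K_a$.

In both cases $W_j$ is adjacent to $K_a$.

The sets $W_1,\dots,W_m$ and $K_a$ $(a\in S)$ are connected and pairwise disjoint. So $G$ has a simple bipartite minor with $m+|S|$ vertices and at least $3m$ edges. Planarity gives $3m\le2(m+|S|)-4$, and hence $m\le 2|S|$.

*Step 2: passing to $J$.*

Let $I$ consist of the at most $2|S|$ nodes from Step 1 and, for each $a\in S$, one node $x$ such that $B_x$ meets $\kappa(a)$. Put $Q=\bigcup_{x\in I}B'_x$. Then $|I|\le3|S|$ and $S\subseteq Q$.

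If $a'\notin Q$, then $X_{a'}$ avoids $B_x$ for every $x\in I$. It also avoids $K$. Indeed, by (X3) all vertices of a kernel lie in exactly the same sets $X_{a'}$, and each kernel in $K$ has a vertex in one of the chosen bags.

Let $R$ be a component of $J-Q$, and put $W=\bigcup_{a'\in V(R)}X_{a'}$. By (X1), $W$ is connected in $G$, and $N_G[W]$ meets every atom adjacent to $R$ in $J$. We have just seen that $W$ avoids $K$. It also avoids the bags from Step 1, so it is not a claw. Hence $R$ has at most two neighbours in $S$. ∎

Applying Lemma 7 to $J$ gives the following.

**Proposition 9.** The graph $G^{\mathcal S}$ has a partition whose quotient has treewidth at most $3$, and in which each part is a union of at most $15b$ large atoms and at most $wb$ singleton atoms. ∎

## 6. Proofs of the main theorems

We reduce surfaces to the plane by the standard tree–cotree construction [13].

**Lemma 10.** Let $G$ be a non-empty graph of Euler genus at most $g$. There are a layering $h$ of $G$, a plane triangulation $G^+$ with a spanning tree $T$ rooted at a vertex $z$, and a map $\pi:V(G)\to V(G^+)$ such that:

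1. $\pi$ maps adjacent vertices to equal or adjacent vertices;
2. every vertex other than $z$ has at most one preimage;
3. $Z:=\pi^{-1}(z)$ has at most $\max\{2g,1\}$ vertices in each layer of $h$;
4. for each tripod $C$ avoiding $z$, the set $\pi^{-1}(C)$ has at most $3$ vertices in each layer of $h$.

*Proof.* By adding edges inside faces, we may assume that $G$ is connected. Take a cellular embedding of $G$ in a surface of Euler genus $g'\le g$. Let $T_0$ be a breadth-first search tree of $G$, and let $h$ be the distance from its root.

The dual graph has a spanning tree that uses no edge dual to an edge of $T_0$. Gluing the faces along this dual tree gives an open disc. By Euler's formula, the complement of this disc consists of $T_0$ and $g'$ further edges.

Repeatedly delete non-root vertices of degree $1$ from this subgraph. Its complement remains an open disc. The vertex set $Z$ of the final subgraph consists of the root and the root paths of the ends of the $g'$ further edges. This gives (3).

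Collapsing the final subgraph to a point turns the surface into a sphere. So contracting $Z$ to a vertex $z$ turns $G$ into a planar graph, and turns $T_0$ into a spanning tree $T$ of it. Let $\pi$ be the contraction map. If necessary, attach leaves to $z$, both in the graph and in $T$, so that there are at least three vertices. Then add edges to obtain a triangulation $G^+$.

Properties (1) and (2) are immediate. The preimage of a vertical path of $T$ avoiding $z$ is empty or a vertical path of $T_0$, which gives (4). ∎

The added edges of $G^+$ need not respect $h$. This causes no difficulty, because we only use $h$ on $G$.

### Proof of Theorems 1 and 3

Let $G$ have Euler genus at most $g$, and let $\mathcal S$ be an $(\ell,d)$-shortcut system in $G$. Apply Lemma 10.

For $v\in V(G)$, let $\Gamma_0(v)$ consist of $v$ and the vertices of all shortcuts that have $v$ as an internal vertex. For $y\in V(G^+)$, put
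$$\Gamma(y)=\{y\}\cup\pi\big(\Gamma_0(\pi^{-1}(y))\big).$$
By Lemma 10(1), $\Gamma$ is an $\ell$-thickening of $G^+$.

Let $\mathcal S^+$ consist of the images of those shortcuts that have no internal vertex in $Z$ and at most one end in $Z$. This is an $(\ell,d)$-shortcut system in $G^+$, and $\Gamma(y)$ contains each of its members that has $y$ as an internal vertex. So Proposition 9 gives a partition of $(G^+)^{\mathcal S^+}$. Let $\mathcal Q$ be the partition of $V(G)$ into the non-empty preimages of its parts.

*The quotient.* Consider an edge $uv$ of $G^{\mathcal S}$. If it comes from a shortcut with an internal vertex in $Z$, then $\pi(u)$ and $\pi(v)$ both lie in the atom $\Gamma(\{z\})$, and hence in the same part. Otherwise $\pi(u)$ and $\pi(v)$ are equal or adjacent in $(G^+)^{\mathcal S^+}$. Therefore $\operatorname{tw}(G^{\mathcal S}/\mathcal Q)\le3$.

*The parts.* The only atom containing $z$ is $\Gamma(\{z\})$. So by Lemma 10(2), each singleton atom has at most one preimage, and the preimage of a large atom $\Gamma(C)$ is $\Gamma_0(\pi^{-1}(C))$.

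Hence each part of $\mathcal Q$ consists of a set $\Gamma_0(A)$ and at most $wb$ further vertices, where $A$ is the preimage of a union of at most $15b$ cores. By Lemma 10(3) and (4), $A$ has at most $45b+2g$ vertices in each layer of $h$.

*The layers.* The map $\lfloor h/\ell\rfloor$ is a layering of $G^{\mathcal S}$. If $\Gamma_0(v)$ meets a given layer of it, then $h(v)$ lies in a fixed interval of $3\ell$ integers.

Let $V_0\subseteq V(G)$, and suppose $|\Gamma_0(v)\cap V_0|\le\gamma$ for every $v\in V(G)$. Then each part of $\mathcal Q$ has at most
$$c=3\ell\gamma(45b+2g)+wb$$
vertices of $V_0$ in each layer. So $G^{\mathcal S}[V_0]$ is contained in $H\boxtimes P\boxtimes K_c$ with $\operatorname{tw}(H)\le3$. Recall that $w$ and $b$ are $O(d\ell)$.

For Theorem 3, take $V_0=V(G)$ and $\gamma=d\ell+1$. Then $c=O(d\ell^2(d\ell+g))$.

For Theorem 1, take a $(g,k)$-planar drawing of a graph $F$. We may assume that no edge crosses itself. Let $G$ be the *planarisation*, obtained by placing a new vertex at each crossing and merging parallel edges. The edges of $F$ give a $(k+1,2)$-shortcut system $\mathcal S$ in $G$, and $F\subseteq G^{\mathcal S}[V(F)]$. Only the ends of a shortcut belong to $V(F)$, so we may take $V_0=V(F)$ and $\gamma=4$. Then $c=O((k+1)(k+g+1))$. ∎

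### Proof of Theorem 2

We prove a more general upper bound. Its hypothesis describes the weak shallow minors of $G\boxtimes K_d$, which Hendrey, Karol and Wood [14] showed to have bounded row treewidth.

**Theorem 11.** Let $G$ have Euler genus at most $g$, and let $\ell,d\ge1$. Suppose each vertex $u$ of a graph $F$ is assigned a connected set $X_u\subseteq V(G)$ such that:

- any two vertices of $X_u$ are at distance at most $\ell$ in $G$;
- adjacent vertices of $F$ are assigned touching sets;
- each vertex of $G$ lies in at most $d$ of the sets.

Then $F$ has row treewidth $O((g+1)d\ell)$.

*Proof.* Apply Lemma 10 to $G$. Then apply Proposition 6 to $G^+$ with $\Gamma(y)=\{y\}$ for all $y$. For a core $C$, let
$$A_C=\{u\in V(F):\pi(X_u)\cap C\neq\emptyset\}.$$
If $u\in A_C$, then $\pi(X_u)\subseteq N^{2\ell}[C]$. So the sets $A_C$ are pairwise disjoint by (b).

The values $\min h(X_u)$ of adjacent vertices of $F$ differ by at most $\ell+1$. Hence $u\mapsto\lfloor \min h(X_u)/(\ell+1)\rfloor$ is a layering of $F$. For $u$ in a given layer, $h(X_u)$ lies in a fixed interval of $2\ell+1$ integers. So by Lemma 10(3) and (4), $A_C$ has at most
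$$m=\max\{2g,3\}\,(2\ell+1)\,d$$
vertices in each layer.

Split each $A_C$ into at most $m$ parts, each with at most one vertex per layer. Make every other vertex of $F$ a singleton part, and let $H$ be the quotient. Then $F$ is contained in $H\boxtimes P$.

Assign the connected set $N^{2\ell}[C]$ to each part inside $A_C$. Assign the connected set $\pi(X_u)$, which avoids all cores, to each other part $\{u\}$. Adjacent parts receive touching sets in $G^+$. By (F2) and (c), $H$ has a tree-decomposition with bags of size at most $15m+45\ell d$. ∎

Now let $F$ be $(g,k)$-planar, with planarisation $G$. Let $X_u$ consist of $u$ and the crossings on the edges incident with $u$. Theorem 11 applies with $\ell=2k+1$ and $d=4$, and gives the upper bound in Theorem 2.

The lower bound follows from known results. The *layered treewidth* of a graph is the least $t$ for which it has a tree-decomposition and a layering such that each bag has at most $t$ vertices in each layer [11]. It is at most the row treewidth plus one. Dujmović, Eppstein and Wood [6] showed that there are $(g,k)$-planar graphs of layered treewidth $\Omega((g+1)(k+1))$. ∎

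## 7. Consequences

### Layouts and colourings

Suppose a graph is contained in $H\boxtimes P\boxtimes K_c$ with $\operatorname{tw}(H)\le3$. Then its queue number is $O(c)$ [10], its track number is $O(c)$ [2], and its nonrepetitive chromatic number is at most $256c$ [7]. Its $p$-centred chromatic number is at most $c(p+1)\binom{p+3}{3}$; see [5]. So Theorem 1 gives the following.

**Corollary 12.** Every $(g,k)$-planar graph has queue number, track number and nonrepetitive chromatic number $O((k+1)(k+g+1))$. Its $p$-centred chromatic number is $O((k+1)(k+g+1)\,p^4)$.

To our knowledge, no bound polynomial in $k$ was known for the first three parameters. The exponent of $p$ obtained in [5] for $k$-planar graphs is $15\,288\,900$.

### Powers

Let $G^k_\Delta$ be the graph on $V(G)$ in which two vertices are adjacent if they are joined in $G$ by a path of length at most $k$ whose internal vertices have degree at most $\Delta$. If $G$ has maximum degree at most $\Delta$, this is the usual power $G^k$.

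**Corollary 13.** If $G$ has Euler genus at most $g$ and $k,\Delta\ge1$, then $G^k_\Delta$ is contained in $H\boxtimes P\boxtimes K_c$ with $\operatorname{tw}(H)\le3$ and $c=c(g,k,\Delta)$.

*Proof.* Choose one witnessing path for each edge. These paths form a $(k,k^2\Delta^k)$-shortcut system, so Theorem 3 applies. ∎

The previous bounds on $\operatorname{tw}(H)$ independent of $k$ were $15\,288\,899$ in the plane and $963\,922\,179$ on other surfaces [5].

### Shallow minors

The most general theorems of [5] give these same two bounds for *$(r,s)$-shallow minors* of $G\boxtimes K_d$. These are the minors with a model in which each branch subgraph $B$ has a root, and every other vertex of $B$ has degree at most $s$ in $B$ and is within distance $r$ of the root in $B$.

**Corollary 14.** If $G$ has Euler genus at most $g$ and $d,r,s\ge1$, then every $(r,s)$-shallow minor of $G\boxtimes K_d$ is contained in $H\boxtimes P\boxtimes K_c$ with $\operatorname{tw}(H)\le19$ and $c=c(g,d,r,s)$.

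*Proof.* Take a breadth-first search tree of each branch subgraph from its root. Project each root path to $G$. If the projected ends are distinct, choose a path between them inside the projection. A non-root vertex of one of these trees has at most $rs^r$ proper descendants, so the chosen paths form an $(r,drs^r)$-shortcut system $\mathcal S$ in $G$.

In $G^{\mathcal S}\boxtimes K_d$, each root is adjacent to all other vertices of its branch subgraph. So by Theorem 3, the minor has a model with branch sets of radius at most $1$ in some $H_0\boxtimes P\boxtimes K_{c_0}$, where $\operatorname{tw}(H_0)\le3$ and $c_0=c_0(g,d,r,s)$.

Hickingbotham and Wood [15] proved that if $\operatorname{tw}(H_0)\le t$, then every minor of $H_0\boxtimes P\boxtimes K_{c_0}$ with branch sets of radius at most $\rho$ is contained in $H\boxtimes P\boxtimes K_{c_0(2\rho+1)^2}$ with $\operatorname{tw}(H)\le\binom{2\rho+1+t}{t}-1$. Taking $\rho=1$ and $t=3$ gives $19$. ∎

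### Remaining questions

For $k$-planar graphs, the least possible $c$ in Theorem 1 lies between $\Omega(k)$ and $O(k^2)$, and we have not determined its order. We also do not know whether $H$ can be chosen planar, as it can for $k\le1$ [10, 12].
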